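\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\Ack}{\textnormal{\textsc{Ack}}}
\newcommand{\HAck}{\textnormal{\textsc{HAck}}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\pr}[1]{\mathtt{#1}}
\newcommand{\cl}{\mathrm{cong}}

\begin{document}

\title{Deciding the Bialgebraic Semantics of Logic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Logic programming, saturated bisimilarity, compositionality, decidability, fast-growing complexity}

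\begin{abstract}
Bonchi and Zanasi gave logic programs a bialgebraic semantics in which the atoms of a goal are resolved in lock-step, and proved it compositional for substitution and conjunction. We determine when the induced equivalence of goals, saturated bisimilarity, can be decided, and at what cost. The problem is Ackermann-complete for ground programs and hyper-Ackermann-complete for function-free programs with unary predicates. It is $\Pi^0_1$-complete for function-free programs with binary predicates, and $\Sigma^1_1$-complete with unary predicates and one unary function symbol. As a consequence, compositionality yields a complete method of finite proofs for function-free programs exactly up to arity one. Moreover, no effective finitely branching semantics captures saturated bisimilarity in general.
\end{abstract}

\maketitle

\section{Introduction}

A compositional semantics is valued for the reasoning that it supports. An equation between two components holds in every context, so a few equations may account for infinitely many behaviours. In the best cases this makes equivalence decidable on an infinite state space.

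Two general methods produce such semantics: the bialgebrae of Turi and Plotkin~\cite{TP}, and the derivation of labelled transitions for reactive systems~\cite{LM}, in particular by saturation~\cite{BKM,BM}. Bonchi and Zanasi~\cite{BZ} combined them for logic programming. In their semantics a goal moves by undergoing a substitution and then resolving all of its atoms at once. The resulting \emph{saturated $\vee$-trees} are sound and complete for SLD-resolution, and they are compositional for substitution and for conjunction.

In this paper we ask how much reasoning these two properties make possible. A saturated $\vee$-tree displays goals at its nodes, so distinct goals trivially have distinct trees. The behavioural content of the semantics is obtained by hiding these labels, except for marking the empty goal, and comparing trees up to bisimulation. This gives \emph{saturated bisimilarity}, a congruence that preserves correct answers. We classify the problem of deciding it. There are two parts to the argument, which we now outline.

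\subsection*{Compositionality as a Decision Method}
Even for a ground program, infinitely many goals may be reachable and pairwise inequivalent. When clauses have local variables, the number of variables grows without bound as well. We show that two inequivalent goals are nevertheless separated within a computable number of steps, provided that the program is function-free and monadic. Compositionality lets us simplify each pair of goals in a separating play by means of the earlier pairs. The simplified pairs form a bad sequence in a well-quasi-order, and its length can be bounded. The same argument covers programs that define types, such as the running example $\pr{NatList}$ of~\cite{BZ}.

\subsection*{Goals as Games}
Lower bounds seem unlikely at first. Two atoms of a ground goal never exchange information, all transitions look alike, and adding the same atoms to two goals never helps to tell them apart. We show that the common clock is enough to overcome this. Our main construction turns a game on multisets of atoms into a pair of goals, which are bisimilar if the defending player wins and not bisimilar if the opponent wins cleanly. Four instances of this construction give the four degrees of hardness below.

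\subsection*{A Map of the Problem}
A variable is \emph{local} to a clause if it occurs in the body but not in the head. We write $\Ack$ and $\HAck$ for the Ackermannian and hyper-Ackermannian complexity classes.

\begin{theorem}[Classification]\label{thm:main}
Given a signature, a program and two goals, deciding whether the goals are saturated bisimilar is complete for the following classes.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
 & no local variables & local variables allowed\\ \hline
predicates of arity $0$ & $\Ack$ & $\Ack$\\ \hline
function-free, arity at most $1$ & $\Ack$ & $\HAck$\\ \hline
function-free, arity at most $2$ or unbounded & $\Ack$ & $\Pi^0_1$\\ \hline
function symbols, arity at most $1$ or unbounded & $\Pi^0_1$ & $\Sigma^1_1$\\ \hline
\end{tabular}
\end{center}
The $\Sigma^1_1$ lower bound needs only one constant and one unary function symbol.
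\end{theorem}

The first row is the ground case of~\cite{BZ}, since ground atoms can be read as predicates of arity $0$. If the atoms of a ground goal are resolved one at a time instead, one obtains basic parallel processes, whose bisimilarity is \textsc{PSpace}-complete~\cite{Srba,Jancar}. Lock-step resolution thus raises the cost beyond every primitive recursive bound.

\subsection*{Related works}
Saturated bisimilarity for logic programs, with sequential resolution, is due to Bonchi, K\"onig and Montanari~\cite{BKM,BM}. We know of no earlier decidability or complexity result for the semantics of~\cite{BZ}. The closest work on logic programs is by Balbiani and Yaacoub~\cite{BY}, who decide bisimilarity of SLD-trees for some classes of Datalog programs. Shmueli's undecidability theorem~\cite{Shmueli} concerns a different relation, the equivalence of queries over all databases. Komendantskaya and Power~\cite{KP} compare saturated and lax semantics, and give the latter a finitely branching treatment of local variables. Corollary~\ref{cor:nofinite} shows that saturated bisimilarity admits no effective treatment of this kind.

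Our upper bounds descend from the decidability proof for basic parallel processes~\cite{CHM}, which exploits that congruences on $\NN^d$ are finitely generated~\cite{Redei}. Lomazova, Bashkin and Jan\v{c}ar~\cite{LBJ} use the same scheme for Petri nets, and it would give decidability in our ground case too. Bounding equivalence levels by length function theorems follows Jan\v{c}ar and Schmitz~\cite{JSch}. Finite generation up to renaming of variables goes back to~\cite{Cohen,AH}, where it rests on a monomial order. We use the sign-compatible order of Graver~\cite{Graver} instead. This keeps the variables unordered, as the tight bound requires.

For the lower bounds we borrow Defender's forcing~\cite{JSrba} and the technique of running a machine on a budget~\cite{Mayr,Schn}. The bag machines of Section~\ref{sec:monadic} are relatives of unordered data nets~\cite{RV} and nested reset counter systems~\cite{BS}. The new ingredient is the realisation of such machines by atoms that cannot communicate.

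\subsection*{Synopsis}
Section~\ref{sec:background} fixes the definitions. Section~\ref{sec:upper} proves the upper bounds. Section~\ref{sec:games} translates games into goals. Sections~\ref{sec:ground}, \ref{sec:monadic} and~\ref{sec:general} apply the translation to ground, monadic and general programs. Appendix~\ref{app} proves a statement on counter machines that is independent of logic programming.

\section{Background}\label{sec:background}

\subsection{Programs, Goals and Transitions}
Signatures are finite and contain at least one constant. A program is \emph{function-free} if its signature consists of constants, and \emph{monadic} if its predicates have arity at most one. The \emph{context} $n$ consists of the variables $x_1,\dots,x_n$. A substitution $\theta\colon n\to m$ assigns to each of them a term in context $m$. A \emph{goal} is a finite list of atoms in some context. We write conjunction of goals as juxtaposition, $[\,]$ for the empty goal and $|G|$ for the number of atoms in $G$.

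\begin{definition}
Fix a program $\PP$. There is a \emph{step} $A_1\cdots A_k\to l_1\cdots l_k$ in context $m$ if each $A_i\leftarrow l_i$ is an instance of a clause of $\PP$ in context $m$. For $\theta\colon n\to m$, there is a \emph{transition} $G\tr{\theta}G'$ if $G\theta\to G'$ is a step in context $m$.
\end{definition}

These are the transitions of the bialgebra $p^\sharp_\delta$ in~\cite[Section 9]{BZ}. Note that $[\,]\to[\,]$, and that one atom with no matching clause blocks the whole goal. Three properties are immediate.
\begin{enumerate}
\item[(T1)] The $\theta$-successors of $GK$ are the goals $G'K'$ with $G\tr{\theta}G'$ and $K\tr{\theta}K'$.
\item[(T2)] $G\sigma\tr{\theta}G'$ if and only if $G\tr{\theta\circ\sigma}G'$.
\item[(T3)] If $G\tr{\theta}G'$ then $G\tr{\rho\circ\theta}G'\rho$. We call the latter an \emph{instance} of the former.
\end{enumerate}

\subsection{Saturated Bisimilarity}
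Relations on goals always relate goals in the same context.

\begin{definition}\label{def:bis}
A relation $B$ \emph{progresses to} $B'$ if, for each $(G,H)\in B$, the goals $G$ and $H$ are both empty or both nonempty, every transition $G\tr{\theta}G'$ is matched by some $H\tr{\theta}H'$ with $(G',H')\in B'$, and symmetrically. \emph{Saturated bisimilarity} $\sim$ is the largest relation that progresses to itself.
\end{definition}

Bisimilar goals reach $[\,]$ along the same sequences of substitutions. By~\cite[Section 10]{BZ} they have the same correct answers.

Let $G\sim_0H$ mean that both goals are empty or both are nonempty. Let $\sim_{\alpha+1}$ be the largest relation that progresses to $\sim_\alpha$, and take intersections at limit ordinals. These relations decrease, and their intersection is $\sim$. A \emph{congruence} is an equivalence that is closed under substitution and conjunction and relates each goal to its permutations. We write $\cl(B)$ for the least congruence containing $B$.

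\begin{lemma}[Compositionality]\label{lem:cong}
Each $\sim_\alpha$ is a congruence, and so is $\sim$. If $B$ progresses to $\cl(B\cup{\sim})$, then $B\subseteq{\sim}$.
\end{lemma}
\begin{proof}
The first claim follows by induction on $\alpha$, using (T1) for conjunction and permutation and (T2) for substitution. For the second, $B\subseteq{\sim_\alpha}$ implies $\cl(B\cup{\sim})\subseteq{\sim_\alpha}$, and hence $B\subseteq{\sim_{\alpha+1}}$.
\end{proof}

The second claim is the method of bisimulation up to congruence~\cite{BP}.

\begin{convention}
By Lemma~\ref{lem:cong} we treat goals as multisets, and write $\cap$, $\cup$, $\setminus$ for pointwise minimum, maximum and truncated difference. Whether a congruence relates two goals does not depend on their context, because unused variables can be added by an inclusion and removed by substituting a constant. We therefore change contexts freely.
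\end{convention}

\begin{example}\label{ex:natlist}
The program $\pr{NatList}$ has the clauses
\begin{align*}
\pr{List}(\mathit{cons}(x,y))&\leftarrow\pr{Nat}(x),\pr{List}(y) & \pr{List}(\mathit{nil})&\leftarrow\\
\pr{Nat}(\mathit{succ}(x))&\leftarrow\pr{Nat}(x) & \pr{Nat}(\mathit{zero})&\leftarrow
\end{align*}
Consider the pair $(\pr{Nat}(x)\pr{Nat}(x),\pr{Nat}(x))$. Under any substitution, both goals are blocked, or both become empty, or they step to an instance of the same pair. So they are bisimilar by Lemma~\ref{lem:cong}.
\end{example}

\subsection{Fast-Growing Complexity}
We follow Schmitz~\cite{Schmitz}. Let $F_\alpha$ be the fast-growing functions. Then $\Ack$ is the class of problems decidable in time $F_\omega(p(n))$ for some primitive recursive $p$. Likewise $\HAck$ uses time $F_{\omega^\omega}(p(n))$ with $p$ multiply recursive. Hardness is meant under primitive recursive and multiply recursive reductions, respectively. Applying an elementary function to the time bound leaves both classes unchanged, and the bounds can be computed within the class~\cite[Sections 4 and 5]{Schmitz}.

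A sequence $a_0,a_1,\dots$ in a quasi-order is \emph{bad} if there are no $i<j$ with $a_i\le a_j$. We order $\NN^d$ componentwise. A finite multiset of vectors \emph{embeds} into another if some injection sends each of its vectors to a larger or equal one. Both orders are well-quasi-orders. The \emph{norm} of a vector is its largest entry. The norm of a multiset is the maximum of its cardinality and the norms of its elements.

\begin{theorem}[Length functions]\label{thm:length}
Consider bad sequences whose $i$-th element has norm at most $n^{2^i}$.
\begin{enumerate}
\item Over $\NN^d$, their length is at most $F_\omega(p(n+d))$ for a fixed primitive recursive $p$ \textup{\cite{FFSS,Schmitz}}.
\item Over finite multisets of vectors in $\NN^d$, their length is at most $F_{\omega^\omega}(p(n+d))$ for a fixed multiply recursive $p$ \textup{\cite{RV}}.
\end{enumerate}
\end{theorem}

\section{Deciding Bisimilarity}\label{sec:upper}

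We begin with the bounds that need no compositionality.

\begin{proposition}\label{prop:easy}
Bisimilarity is in $\Sigma^1_1$. For programs that are function-free or have no local variables, ${\sim}={\sim_\omega}$ and bisimilarity is in $\Pi^0_1$.
\end{proposition}
\begin{proof}
Progressing to itself is an arithmetical property of a relation, which gives the first claim. In the two special cases a goal has finitely many $\theta$-successors for each $\theta$, and they are computable. Hence $\sim_\omega$ progresses to itself, and the complement of $\sim_k$ is recursively enumerable, uniformly in $k$.
\end{proof}

To treat function-free programs together with $\pr{NatList}$, we single out a class in the spirit of~\cite{FSVY}.

\begin{definition}
A \emph{type program} has only clauses of the form
\[p(f(x_1,\dots,x_r))\leftarrow q_1(y_1),\dots,q_l(y_l),\]
where $r\ge 0$, the $x_i$ are distinct variables and each $y_j$ is one of them. A pair of goals is \emph{tame} if the program is function-free, or if it is a type program and all arguments in the goals are variables.
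\end{definition}

Let $(G,H)$ be tame, in the context formed by its own variables. In the function-free case, call a transition $G\tr{\theta}G'$ \emph{small} if each variable of its target context occurs in $G\theta$, $H\theta$ or $G'$. For a type program, call it small if $\theta$ sends each variable to a variable or to a symbol applied to variables, and each variable of the target context occurs exactly once in these terms. There are at most exponentially many small transitions. A small transition and any answer to it form a tame pair again.

\begin{lemma}\label{lem:small}
Let $(G,H)$ be tame and let $E$ be a congruence. If every small transition of $G$ is matched by $H$ within $E$, then so is every transition of $G$.
\end{lemma}
\begin{proof}
By (T3), an instance of a matched transition is matched. So it suffices to see that each $G\tr{\theta}G'$ is an instance of a small transition. In the function-free case, discard the unused variables of the target context. For a type program, keep only the top symbol of each $\theta(x)$ and put fresh variables below it. If $\theta(x)$ is a variable, replace it by a fresh one. The same clauses still apply, since their heads inspect only the top symbol.
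\end{proof}

Consequently $G\sim_kH$ is decidable for tame pairs, in time elementary in $k$ and the size of the input. It remains to bound $k$. We compare pairs of goals through their common part and their two differences.

\begin{definition}
We write $(G_0,H_0)\sqsubseteq(G,H)$ if some injective renaming $\pi$ of variables satisfies
\[(G_0\cap H_0)\pi\subseteq G\cap H,\qquad (G_0\setminus H_0)\pi\subseteq G\setminus H,\qquad (H_0\setminus G_0)\pi\subseteq H\setminus G.\]
\end{definition}

\begin{lemma}[Reduction]\label{lem:reduce}
Let $B$ be a set of pairs, each consisting of two different multisets. For all $G$ and $H$ there is $G^*\subseteq G\cup H$ such that $(G,G^*)\in\cl(B)$ and no member of $B$ is below $(G^*,H)$ for $\sqsubseteq$.
\end{lemma}
\begin{proof}
Suppose that $(G_0,H_0)\in B$ is below $(G,H)$ via $\pi$. Then $G=(G_0\pi)K$ for some $K$. Put $G'=(H_0\pi)K$, so that $(G,G')\in\cl(B)$. Passing from $G$ to $G'$ removes part of $G\setminus H$ and adds part of $H\setminus G$, and these parts are not both empty. So the multiplicity of each atom in $G'$ lies between its multiplicities in $G$ and in $H$, and
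\[|G'\setminus H|+|H\setminus G'|<|G\setminus H|+|H\setminus G|.\]
Repeating this as long as possible yields $G^*$.
\end{proof}

The \emph{level} of a tame pair that is not bisimilar is the least $e$ with $G\not\sim_eH$. It is finite by Proposition~\ref{prop:easy}. Let $b\geq1$ bound the length of the clause bodies.

\begin{proposition}\label{prop:bad}
If a tame pair $(G,H)$ has level $e$, then there is a $\sqsubseteq$-bad sequence of tame pairs $(G_i,H_i)_{0\le i<e}$ with $|G_i|+|H_i|\le(2b)^i(|G|+|H|)$. If the program is function-free and has no local variables, all these pairs can be taken in the context of $(G,H)$.
\end{proposition}
\begin{proof}
We build the sequence so that $(G_i,H_i)$ has level $e-i$, starting from $(G,H)$. Suppose that $(G_i,H_i)$ has level $k+1\ge2$. By Lemma~\ref{lem:small}, one of the two goals has a small transition that cannot be matched within $\sim_k$. As $G_i\sim_kH_i$, it can be matched within $\sim_{k-1}$. This gives a tame pair $(G',H')$ of level $k$ with $|G'|+|H'|\le b(|G_i|+|H_i|)$.

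Apply Lemma~\ref{lem:reduce} to $(G',H')$ and the set $B$ of the pairs built so far, obtaining $G^*$. These pairs have levels above $k$, so $\cl(B)\subseteq{\sim_k}$ by Lemma~\ref{lem:cong}. Thus $G'\sim_kG^*$, and $(G^*,H')$ also has level $k$. We take it as the next pair. No earlier pair is below it, and its size is at most twice that of $(G',H')$.

For the last claim, note that neither small transitions nor reductions increase the number of variables of such a program's goals.
\end{proof}

\begin{theorem}[Decidability]\label{thm:upper}
Bisimilarity is in $\HAck$ for tame pairs over monadic programs. It is in $\Ack$ for function-free programs without local variables.
\end{theorem}
\begin{proof}
Encode a tame pair $(G,H)$ over a monadic program as a multiset of vectors of a fixed dimension $d$. Each variable $x$ contributes a vector that lists the multiplicities of the atoms $p(x)$ in $G\cap H$, $G\setminus H$ and $H\setminus G$. One further vector lists the same data for the atoms without variables. It has an extra entry $1$, where all the other vectors have $0$. An embedding between two encodings must pair the special vectors with each other, so it induces a renaming that witnesses $\sqsubseteq$. Hence $\sqsubseteq$-bad sequences have bad encodings.

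The dimension $d$ is polynomial in the input, and the norm of an encoding is at most $|G|+|H|+1$. So Proposition~\ref{prop:bad} and Theorem~\ref{thm:length}(2), with $n=2b+|G|+|H|+1$, bound the level of $(G,H)$ by $\ell=F_{\omega^\omega}(p(n+d))$ if the goals are not bisimilar. The algorithm computes $\ell$ and decides whether $G\sim_\ell H$.

For a function-free program without local variables, the bad sequence stays in one context. That context has a finite number $a$ of atoms, at most exponential in the input. The three multisets of a pair form a vector in $\NN^{3a}$, and we conclude by Theorem~\ref{thm:length}(1).
\end{proof}

Call a finite relation $B$ a \emph{finite proof} of $G\sim H$ if $B$ progresses to $\cl(B)$ and $(G,H)\in\cl(B)$. Example~\ref{ex:natlist} is such a proof.

\begin{corollary}[Completeness of finite proofs]\label{cor:finite}
For each function-free monadic program there is a single finite relation $B$ that proves all bisimilarities.
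\end{corollary}
\begin{proof}
The encoding above shows that $\sqsubseteq$ is a well-quasi-order. So there is a finite set $B$ of bisimilar pairs of different multisets such that every such pair is above a member of $B$. If $G\sim H$, Lemma~\ref{lem:reduce} gives $G^*\sim H$ with no member of $B$ below $(G^*,H)$, whence $G^*=H$. Therefore $\cl(B)={\sim}$.
\end{proof}

\section{From Games to Goals}\label{sec:games}

\subsection{Arenas}
An arena describes a game in which a finite control supervises a multiset of tokens. It is either \emph{nominal}, over two constants, or \emph{numeric}, over a constant $0$ and a unary symbol $s$.

\begin{definition}
An \emph{arena} is a program in which every head is a predicate applied to distinct variables. Its predicates are divided into \emph{token} and \emph{control} predicates. Each token predicate has at least one clause. Token clauses have only tokens in their bodies and no local variables. Control predicates are of three kinds.
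\begin{enumerate}
\item An \emph{$\forall$-predicate} or \emph{$\exists$-predicate} $q$ has one or more clauses $q(\bar x)\leftarrow q'(\bar t),\beta$, where $q'$ is a control predicate and $\beta$ is a goal of tokens.
\item A \emph{tick} $q$ has the single clause $q(\bar x)\leftarrow q'(\bar x)$, with $q'$ a control predicate.
\item A \emph{test} has no clauses. It is either $?A$, of the same arity as a token predicate $A$, or $??A$, for a token predicate $A$ of arity $0$.
\end{enumerate}
Every cycle of control clauses must pass through a tick. The \emph{width} is the least number that bounds all arities and the number of variables in each $\exists$-clause. Nominal arenas have width at most $2$. Numeric arenas have width at most $1$, and their $\forall$-clauses have no local variables.
\end{definition}

A \emph{position} $(q(\bar t),\gamma)$ consists of a control atom and a goal of tokens. In numeric arenas it must be ground. The players, Attacker and Defender, move as follows.
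\begin{itemize}
\item At an $\forall$-predicate, Attacker picks a clause. Its local variables become distinct variables that do not occur in the position.
\item At an $\exists$-predicate, Defender picks a clause and values for its local variables. Values are variables or constants in the nominal case, and ground terms in the numeric case.
\item In both cases, if the instantiated body is $q'(\bar u),\beta$, the next position is $(q'(\bar u),\gamma\beta)$.
\item At a tick, Attacker picks a step $\gamma\to\gamma'$, and the next position is $(q'(\bar t),\gamma')$.
\item At a test the play ends. The test $?A(\bar t)$ is \emph{true} if $A(\bar t)\in\gamma$, and $??A$ is true if $A$ occurs at least twice in $\gamma$.
\end{itemize}
Defender wins the plays that are infinite or end in a true test. Attacker \emph{wins cleanly} if the play ends in a false test and, in the nominal case, no constant occurs in the final $\gamma$.

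\begin{theorem}[Games as goals]\label{thm:games}
From an arena and a position one can compute, in polynomial time, a program over the same signature and goals $G$, $H$ such that:
\begin{enumerate}
\item if Defender has a winning strategy, then $G\sim H$;
\item if Attacker has a strategy that always wins cleanly, then $G\not\sim H$.
\end{enumerate}
The arities in the program are bounded by the width in the nominal case, and by $1$ in the numeric case.
\end{theorem}

The rest of the section proves this theorem. In a program, tokens cannot wait for the control, so we first remove the ticks. An \emph{eager} arena has no ticks and no condition on cycles. Instead, each choice at an $\forall$- or $\exists$-predicate is followed by a step $\gamma\to\gamma'$ picked by Attacker, and the next position is $(q'(\bar u),\gamma'\beta)$.

\begin{lemma}
It suffices to prove Theorem~\ref{thm:games} for eager arenas.
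\end{lemma}
\begin{proof}
Let $N$ be the number of control predicates. Give each predicate a phase $j\in\{0,\dots,N\}$, and start in phase $0$. Below, $j<N$ and arguments are omitted.
\begin{itemize}
\item Tokens get the clauses $A^j\leftarrow A^{j+1}$, and $A^N\leftarrow\beta^0$ for each old clause $A\leftarrow\beta$.
\item An $\forall$- or $\exists$-clause becomes $q^j\leftarrow q'^{\,j+1},\beta^{j+1}$.
\item A tick becomes an $\forall$-predicate with $q^j\leftarrow q^{j+1}$ and $q^N\leftarrow q'^{\,0}$.
\item A test in a given phase refers to the token in that phase.
\end{itemize}
Every cycle contains a tick, so the old $\forall$- and $\exists$-predicates are never reached in phase $N$. There we give them a self-loop. The eager game differs from the original one only by forced moves, and it has the same width.
\end{proof}

\subsection{The Program of an Arena}
We use three auxiliary kinds of atoms. A \emph{timer} blocks after a fixed number of steps. A \emph{signal} lasts for one step and may start a timer, which reveals its presence but not its multiplicity. A \emph{tally} may turn into a signal at any moment, and so makes counting possible.

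\begin{example}
Take the clauses $u\leftarrow u$, $u\leftarrow o$, $o\leftarrow{}$ and $o\leftarrow z$. Here $z$ is a timer, $o$ is a signal and $u$ is a tally. A goal without $z$ contains $o$ exactly when it can step to a blocked goal. We have $oo\sim o$. In contrast, the goals $u^n$ are pairwise inequivalent, because $u^n$ can show $o$ at $n$ different moments and no more.
\end{example}

\begin{construction}\label{con:program}
Fix an eager arena. The signal predicates are $\pr{Mark}$, of arity $0$, and the following ones, each with the arity of its index: $\pr{Here}_A$, $\pr{One}_A$, $\pr{Two}_A$ for each token predicate $A$, and $\pr{Out}_p$ for each predicate $p$ of the arena.

\smallskip\noindent\emph{Signals and timers.} Every signal predicate $S$ has the clause $S(\bar x)\leftarrow{}$. In the nominal case, list the ground signal atoms as $\sigma_0,\dots,\sigma_{N-1}$ and add
\[\sigma_j\leftarrow z_j,\qquad z_{j+1}\leftarrow z_j .\]
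In the numeric case, list the signal predicates as $S_0,\dots,S_{N-1}$ and add
\[S_j(x)\leftarrow z_j(x),\qquad z_{j+1}(x)\leftarrow z_j(x),\qquad z_0(s(x))\leftarrow z_{N-1}(x),\]
using $S_j\leftarrow z_j(0)$ when $S_j$ has arity $0$. The timer predicates are $z_0,\dots,z_{N-1}$.

\smallskip\noindent\emph{Tallies.} For each predicate $p$ of the arena, add $U_p(\bar x)\leftarrow U_p(\bar x)$ and $U_p(\bar x)\leftarrow\pr{Out}_p(\bar x)$.

\smallskip\noindent\emph{Tokens.} For each token predicate $A$, add
\[A(\bar x)\leftarrow A^\circ(\bar x),\pr{Here}_A(\bar x),\pr{One}_A(\bar x),\qquad A(\bar x)\leftarrow A^\circ(\bar x),\pr{Here}_A(\bar x),\pr{Two}_A(\bar x).\]
For each token clause $A(\bar x)\leftarrow\beta$ of the arena, add $A^\circ(\bar x)\leftarrow\beta$.

\smallskip\noindent\emph{Control.} Each control predicate $q$ has a left copy $L_q$ and a right copy $R_q$. If $q$ is an $\forall$- or $\exists$-predicate, add $L_q(\bar x)\leftarrow L^\circ_q(\bar x)$, and add $L^\circ_q(\bar x)\leftarrow L_{q'}(\bar t),\beta$ for each clause $q(\bar x)\leftarrow q'(\bar t),\beta$. The remaining clauses depend on the kind of $q$.
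\begin{itemize}
\item For an $\forall$-predicate, add the same clauses with $R$ in place of $L$.
\item For an $\exists$-predicate and each of its clauses $\kappa=(q(\bar x)\leftarrow q'(\bar t),\beta)$, with local variables $\bar y$, add
\[L_q(\bar x)\leftarrow R_\kappa(\bar x,\bar y),\qquad R_q(\bar x)\leftarrow R_\kappa(\bar x,\bar y),\qquad R_\kappa(\bar x,\bar y)\leftarrow R_{q'}(\bar t),\beta.\]
Also add $R_\kappa(\bar x,\bar y)\leftarrow l$ for every clause $L^\circ_q(\bar x)\leftarrow l$, with its local variables renamed apart from $\bar y$.
\item For $q={?A}$, add $L_q(\bar x)\leftarrow{}$ and $R_q(\bar x)\leftarrow\pr{Here}_A(\bar x)$.
\item For $q={??A}$, add $L_q\leftarrow{}$, $R_q\leftarrow{}$ and $R_q\leftarrow\pr{One}_A,\pr{Two}_A$.
\end{itemize}

\noindent\emph{Marked clauses.} Finally, each clause with head $A(\bar x)$, $L_q(\bar x)$ or $R_q(\bar x)$ gets a \emph{marked} copy. Its body additionally contains $\pr{Mark}$ and the tally $U_A(\bar x)$ or $U_q(\bar x)$.

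\smallskip\noindent The pair of goals of a position $(q(\bar t),\gamma)$ is $(\gamma L_q(\bar t),\,\gamma R_q(\bar t))$.
\end{construction}

One move of the game takes two steps of the program. We write $\gamma^\circ$ for $\gamma$ with each $A$ replaced by $A^\circ$.

\subsection{What Bisimilarity Observes}

\begin{lemma}\label{lem:idem}
If $\sigma$ is a signal, then $\sigma\sigma\sim\sigma$.
\end{lemma}
\begin{proof}
Let $B$ consist of the pairs $(AA,A)$ with $A$ a signal or a timer. Under any substitution, a timer has at most one successor, which is a timer. A signal has the successor $[\,]$ and at most one other, again a timer. So $B$ progresses to $\cl(B)$.
\end{proof}

In the next two lemmas, the goals of a numeric arena are taken in context $0$.

\begin{lemma}\label{lem:observe}
Let $G\sim H$, where $G$ contains no timer. Then $H$ contains no timer, and the two goals contain the same ground signals.
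\end{lemma}
\begin{proof}
The \emph{depth} of a goal is the supremum of the lengths of its sequences of steps in the given context. Bisimilar goals have equal depth. The timer $z_j$ has depth $j$, and $z_j(s^n(0))$ has depth $j+nN$. Every other atom can step to a goal without timers. So the depth of a goal is the least depth of its timers, and it is infinite if there are none. This proves the first claim.

In a goal without timers, only ground signals can start a timer, and different ground signals start timers of different depths. Such a goal therefore contains a given ground signal exactly when it has a successor of the corresponding depth.
\end{proof}

In the nominal case we observe variables by instantiating them. Let $\bar t$ be a tuple of length at most two. Let $\theta_{\bar t}$ map the variables of $\bar t$ injectively to constants that do not occur in $\bar t$, and fix all other variables. Two constants suffice for this. Comparing entries, we see that
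\begin{equation}\label{eq:sep}
\parbox{0.85\linewidth}{if $\bar u\theta_{\bar t}=\bar t\theta_{\bar t}$, then $\bar u$ is obtained from $\bar t$ by replacing zero or more occurrences of variables by constants.}
\end{equation}
In the numeric case we let $\theta_{\bar t}$ be the identity.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $\gamma$ and $\gamma'$ be goals of tokens. If $\gamma L_q(\bar t)\sim\gamma'R_{q'}(\bar t')$, then $\gamma=\gamma'$ and $q(\bar t)=q'(\bar t')$.
\end{lemma}
\begin{proof}
Fix a ground atom $p(\bar c)$ of the arena. Consider the finite sequences $G_0\to G_1\to\cdots$ of goals without timers in which $\pr{Mark}\notin G_i$ for all $i\ge2$. Let $\nu(G_0)$ be the supremum, over these sequences, of the number of $i$ with $\pr{Out}_p(\bar c)\in G_i$. By Lemma~\ref{lem:observe}, bisimilar goals have the same value of $\nu$.

For $G_0=\gamma L_q(\bar t)$ or $G_0=\gamma R_q(\bar t)$, this value is the multiplicity of $p(\bar c)$ in $\gamma\,q(\bar t)$. Indeed, tallies can be created only in the first step, at most one for each atom, and each tally yields at most one signal. Conversely, we can use marked clauses throughout the first step and then release the tallies $U_p(\bar c)$ one at a time.

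Let $\Delta$ be the difference of the multisets $\gamma\,q(\bar t)$ and $\gamma'q'(\bar t')$, as a combination of atoms with integer coefficients. We have shown that every ground atom has coefficient $0$ in $\Delta$. This settles the numeric case. In the nominal case the same holds for each $\Delta\theta$, since $\sim$ is closed under substitution. Suppose that $\Delta\ne0$. Among the atoms with nonzero coefficient, pick $p(\bar v)$ with the fewest occurrences of variables. By~\eqref{eq:sep}, the ground atom $p(\bar v\theta_{\bar v})$ has that same coefficient in $\Delta\theta_{\bar v}$, a contradiction.
\end{proof}

\subsection{Soundness and Completeness of the Translation}

\begin{proof}[Proof of Theorem~\ref{thm:games}]
The arities are as claimed, because the arity of $R_\kappa$ is the number of variables of $\kappa$.

\smallskip
(1) For each position $(q(\bar t),\gamma)$ from which Defender wins, put the following pairs into $B$:
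\begin{enumerate}
\item[(a)] $(\gamma L_q(\bar t),\ \gamma R_q(\bar t))$;
\item[(b)] $(\gamma^\circ L^\circ_q(\bar t),\ \gamma^\circ R^\circ_q(\bar t))$, if $q$ is an $\forall$-predicate;
\item[(c)] $(\gamma^\circ L^\circ_q(\bar t),\ \gamma^\circ R_\kappa(\bar t,\bar u))$, if $q$ is an $\exists$-predicate, where the clause $\kappa$ and the values $\bar u$ form a winning choice.
\end{enumerate}
We show that $B$ progresses to $\cl(B\cup{\sim})$. None of these goals is empty. Take a transition with label $\theta$ from either goal of a pair. Our answer uses a marked clause for the control atom exactly when the transition does. Except in the last case below, it resolves the tokens in the same way as the transition.

Heads of token clauses have distinct variables, and these clauses have no local variables. So in (a) the tokens become $K\,\gamma^\circ\theta$ on both sides, where $K$ consists of signals and tallies. In (b) and (c) they become $\gamma'\theta$, for some step $\gamma\to\gamma'$ of the arena. It remains to answer the move of the control atom.

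\emph{Pair \textup{(a)}, with $q$ an $\forall$-predicate.} The mirror clause leads to an instance of (b), conjoined with a common goal.

\emph{Pair \textup{(a)}, with $q$ an $\exists$-predicate.} A move to an atom $R_\kappa(\cdots)$ is available on both sides, and copying it gives equal goals. The move from $L_q$ to $L_q^\circ$ is answered by the move to $R_\kappa(\bar t,\bar u)\theta$, where $\theta$ is extended to any new variables of $\bar u$. This gives an instance of (c), conjoined with a common goal.

\emph{Pair \textup{(b)}.} Answer with the mirror clause and the same values for the local variables. The result is an instance of the pair of the position that Attacker reaches with that clause, fresh variables and the step $\gamma\to\gamma'$. Defender wins from that position.

\emph{Pair \textup{(c)}.} All moves of $L^\circ_q$ are moves of $R_\kappa$, and copying them gives equal goals. The one remaining move of $R_\kappa$ is answered by the clause of $L^\circ_q$ for $\kappa$, with the values $\bar u\theta$. The result is an instance of the pair of a position that follows Defender's winning choice.

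\emph{Pair \textup{(a)}, with $q={?A}$.} The test is true, so the tokens emit $\pr{Here}_A(\bar t\theta)$ whichever clauses they use. The two results differ only in the multiplicity of this signal, and Lemma~\ref{lem:idem} applies.

\emph{Pair \textup{(a)}, with $q={??A}$.} The only move that cannot be copied is the one in which $R_q$ emits $\pr{One}_A$ and $\pr{Two}_A$. The test is true, so $\gamma$ contains two copies of $A$. In the answer, let one of them emit $\pr{One}_A$ and the other $\pr{Two}_A$, and leave everything else unchanged. The results differ only in the positive multiplicities of these signals, and Lemma~\ref{lem:idem} applies again.

\smallskip
(2) Suppose that the pair of the initial position is bisimilar. We show that Defender can keep the pair of the current position bisimilar. In the numeric case, all steps below take place in context $0$.

Let $q$ be an $\forall$- or $\exists$-predicate. Let $\gamma L_q(\bar t)$ step by unmarked clauses, with $L_q$ moving to $L^\circ_q$. By Lemma~\ref{lem:observe}, a matching step of $\gamma R_q(\bar t)$ emits no $\pr{Mark}$. So its target consists of $\gamma^\circ$, signals, and either $R^\circ_q(\bar t)$ or some $R_\kappa(\bar t,\bar u)$. In the latter case $q$ is an $\exists$-predicate, and Defender chooses $\kappa$ and $\bar u$.

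Now let Attacker complete the move in any way, reaching $(q'(\bar v),\gamma'\beta)$. In a large enough context, the right goal can step to $\gamma'\beta R_{q'}(\bar v)$, with all its signals vanishing. By Lemma~\ref{lem:observe}, a matching step of the left goal starts no timer. So it leads to a goal of the form $\gamma''L_{q''}(\bar v')$. By Lemma~\ref{lem:rigid} this goal is $\gamma'\beta L_{q'}(\bar v)$, as required.

Finally, the pair of a position where Attacker has won cleanly is not bisimilar. If $?A(\bar t)$ is false, then $A(\bar t\theta_{\bar t})\notin\gamma\theta_{\bar t}$. In the nominal case this follows from~\eqref{eq:sep} and the absence of constants. So the right goal has a $\theta_{\bar t}$-successor containing the ground signal $\pr{Here}_A(\bar t\theta_{\bar t})$, and the left goal has none. If $??A$ is false, the right goal has a successor containing both $\pr{One}_A$ and $\pr{Two}_A$, and the left goal has none. These successors contain no timers, so Lemma~\ref{lem:observe} concludes the proof.
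\end{proof}

\begin{remark}
Part (2) never uses the observation of the empty goal. Hence the theorem also holds if that condition is dropped from Definition~\ref{def:bis}.
\end{remark}

\begin{convention}
We describe the control of an arena by pseudocode, in which each line stands for a control predicate. Its arguments are the variables still needed at that line.
\begin{itemize}
\item $\op{emit}\ \beta$ adds the tokens $\beta$.
\item $\op{choose}\ x$ is an $\exists$-clause with local variable $x$, and $\op{fresh}\ x$ is the analogous $\forall$-clause.
\item $\op{assert}\ T$ lets Attacker either end the play with the test $T$ or continue.
\item An \emph{audit} lets Defender either end the play by one of several \emph{claims} or continue.
\end{itemize}
When we simulate a machine, each of its states is an $\exists$-predicate of arity $0$. There Defender picks an outgoing transition, or resigns by testing a token that is never emitted.
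\end{convention}

\section{Hardness: the Ground Case}\label{sec:ground}

A \emph{reset machine} has finitely many states and finitely many counters, all initially $0$. Each transition carries an instruction $\op{inc}\,c$, $\op{dec}\,c$ or $\op{reset}\,c$. A decrement is impossible at $0$, and a reset sets the counter to $0$. Deciding whether a reset machine has an infinite run is $\Ack$-hard~\cite{Schn}; Appendix~\ref{app} includes a proof.

In our arena Defender selects the run and Attacker removes the tokens. Each removal leaves a trace until the next tick, so Defender can object if too much is removed.

\begin{construction}\label{con:reset}
For each counter $c$, take tokens of arity $0$ with the clauses
\[C_c\leftarrow C_c,\qquad C_c\leftarrow D_c,\qquad D_c\leftarrow{}.\]
The instructions are implemented as follows.
\begin{center}
\begin{tabular}{ll}
$\op{inc}\,c$: & tick; audit; $\op{emit}\ C_c$\\
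$\op{dec}\,c$: & $\op{assert}\ {?C_c}$; tick; audit\\
$\op{reset}\,c$: & tick; audit
\end{tabular}
\end{center}
The audit offers the claim $?D_{c'}$ for each counter $c'$ that the instruction neither decrements nor resets. For $\op{dec}\,c$ it also offers $??D_c$. The play starts in the initial state, with no tokens.
\end{construction}

\begin{proposition}\label{prop:reset}
If the machine has an infinite run, Defender wins. Otherwise Attacker wins cleanly.
\end{proposition}
\begin{proof}
At an audit, the traces $D_c$ are exactly those created by the preceding tick.

Given an infinite run, Defender follows it and makes a true claim whenever one is available. If none is available, Attacker has removed at most what the instruction prescribes. So the number of tokens $C_c$ is always at least the value of $c$ in the run, and every assertion is true.

If all runs are finite, Attacker tests every false assertion and removes exactly the prescribed tokens. Then every claim is false, and the play follows a run of the machine until it ends. It must end, and it does so in a false test.
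\end{proof}

\begin{theorem}\label{thm:ground}
Bisimilarity is $\Ack$-complete for programs whose predicates have arity $0$, and for function-free programs without local variables.
\end{theorem}
\begin{proof}
The arena is nominal and has width $0$. Apply Theorems~\ref{thm:games} and~\ref{thm:upper}.
\end{proof}

\section{Hardness: the Monadic Case}\label{sec:monadic}

With unary predicates, the tokens that share a variable can store a vector. Local variables give an unbounded supply of such vectors.

\begin{definition}
A \emph{bag machine} is a reset machine with distinguished counters $v_0,\dots,v_{d-1}$ and $w_0,\dots,w_{d-1}$, and with a \emph{bag}, which is an initially empty multiset of vectors in $\NN^d$. It has two further, nondeterministic, instructions.
\begin{itemize}
\item $\op{load}$ removes some vector $u$ from the bag and adds $u_j$ to each $v_j$.
\item $\op{store}$ picks some $u\le(w_0,\dots,w_{d-1})$, subtracts $u_j$ from each $w_j$ and puts $u$ into the bag.
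\end{itemize}
\end{definition}

\begin{proposition}\label{prop:bag}
Deciding whether a bag machine has an infinite run is $\HAck$-hard.
\end{proposition}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\begin{construction}
We extend Construction~\ref{con:reset}. A vector $u$ in the bag is represented by a variable $y$ of its own, together with one token $M(y)$ and $u_j$ tokens $S_j(y)$ for each $j$. The new token clauses are
\begin{align*}
M(y)&\leftarrow M(y), & M(y)&\leftarrow E, & E&\leftarrow{},\\
S_j(y)&\leftarrow S_j(y), & S_j(y)&\leftarrow C_{v_j},X(y), & X(y)&\leftarrow{}.
\end{align*}
Thus $E$ and $X(y)$ are traces of loading. The new instructions are implemented as follows.
\begin{center}
\begin{tabular}{ll}
$\op{load}$: & $\op{choose}\ y$; $\op{assert}\ {?M(y)}$; tick; audit\\
$\op{store}$: & tick; audit; $\op{fresh}\ y$; $\op{emit}\ M(y)$; then, as often as Defender likes,\\
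 & he picks $j$, executes $\op{dec}\,w_j$ and does $\op{emit}\ S_j(y)$
\end{tabular}
\end{center}
Every audit offers the claims about the $D_c$ from Construction~\ref{con:reset}. The audit of $\op{load}$ also offers:
\begin{enumerate}
\item $?M(y)$, and $?S_j(y)$ for each $j$;
\item $??E$;
\item $\op{choose}\ y'$, after which Attacker picks one of the tests $?X(y')$ and $?M(y')$.
\end{enumerate}
All other audits also offer $?E$, and $\op{choose}\ y'$ followed by $?X(y')$. The variable $y$ is dropped, by passing through a predicate of arity $0$, before $y'$ is chosen. So the arena has width $1$.
\end{construction}

\begin{proposition}
If the bag machine has an infinite run, Defender wins. Otherwise Attacker wins cleanly.
\end{proposition}
\begin{proof}
Defender follows an infinite run and makes a winning claim whenever one exists. We check that, as long as none exists, the bag is represented exactly and the counters are represented from above.

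Outside $\op{load}$, a change to a token $M$ or $S_j$ would leave a trace that he can claim. Consider $\op{load}$ with the variable $y$. As the claims (1) fail, all the tokens $M(y)$ and $S_j(y)$ have been loaded, and in particular one trace $E$ comes from $M(y)$. As (2) fails, every other token $M(y')$ is still present. As (3) fails, no token $S_j(y')$ with $y'\ne y$ has been loaded. So exactly the chosen vector has moved into the counters. The tokens $C_c$ are handled as in Proposition~\ref{prop:reset}, and all assertions are true.

If all runs are finite, Attacker tests every false assertion and performs each instruction exactly. Then all claims fail. For (3), note that $X(y')$ is present only if $y'=y$, and then $M(y')$ is absent. The loop in $\op{store}$ is finite, since each round removes a token $C_{w_j}$. So the play follows a finite run and ends in a false test. Tokens are emitted only on fresh variables, so the win is clean.
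\end{proof}

Theorems~\ref{thm:games} and~\ref{thm:upper} now give the following.

\begin{theorem}\label{thm:monadic}
Bisimilarity is $\HAck$-complete for function-free monadic programs.
\end{theorem}

\section{Hardness: the General Case}\label{sec:general}

A binary predicate or a function symbol lets the value of a counter be represented by a single term, on which zero tests are exact. We use \emph{counter machines} with instructions $\op{inc}\,c$, $\op{dec}\,c$ and $\op{zero}\,c$, the last being enabled only when $c$ is $0$. The existence of an infinite run is $\Pi^0_1$-hard for these machines, by the halting problem.

If we add an instruction $\op{guess}\,c$, which sets $c$ to an arbitrary number, the problem becomes $\Sigma^1_1$-hard (cf.~\cite{Harel}). Indeed, it is $\Sigma^1_1$-hard to tell whether a decidable tree of finite sequences of numbers has an infinite branch. A machine can repeatedly guess the next entry, and stop if the sequence leaves the tree.

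\begin{construction}
For each counter $c$, take unary tokens with the clauses $K_c(x)\leftarrow{}$ and $K'_c(x)\leftarrow K_c(x)$. A tick thus discards the old values and installs the new ones.

In the \emph{nominal} arena there are two further tokens, with clauses $Z(x)\leftarrow Z(x)$ and $\pr{Succ}(x,y)\leftarrow\pr{Succ}(x,y)$. The initial tokens are $Z(x_1)$ and all the $K_c(x_1)$. In the \emph{numeric} arena the initial tokens are the $K_c(0)$.

To execute an instruction, the control treats each counter $c$ in turn according to the table, and then ticks. Here $\op{read}\ x$ abbreviates $\op{choose}\ x$; $\op{assert}\ {?K_c(x)}$, and $\op{write}\ t$ abbreviates $\op{emit}\ K'_c(t)$.
\begin{center}
\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
effect on $c$ & nominal arena & numeric arena\\ \hline
none & $\op{read}\ x$; $\op{write}\ x$ & $\op{read}\ x$; $\op{write}\ x$\\
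$\op{inc}$ & $\op{read}\ x$; $\op{fresh}\ y$; $\op{emit}\ \pr{Succ}(x,y)$; $\op{write}\ y$ & $\op{read}\ x$; $\op{write}\ s(x)$\\
$\op{dec}$ & $\op{read}\ x$; $\op{choose}\ y$; $\op{assert}\ {?\pr{Succ}(y,x)}$; $\op{write}\ y$ & $\op{choose}\ x$; $\op{assert}\ {?K_c(s(x))}$; $\op{write}\ x$\\
$\op{zero}$ & $\op{read}\ x$; $\op{assert}\ {?Z(x)}$; $\op{write}\ x$ & $\op{assert}\ {?K_c(0)}$; $\op{write}\ 0$\\
$\op{guess}$ & not available & $\op{choose}\ x$; $\op{write}\ x$\\ \hline
\end{tabular}
\end{center}
The nominal arena has width $2$ and the numeric one has width $1$.
\end{construction}

\begin{theorem}\label{thm:general}
Bisimilarity is $\Pi^0_1$-complete for function-free programs, already with predicates of arity at most two. It is $\Sigma^1_1$-complete for arbitrary programs, already for monadic programs over $0$ and $s$.
\end{theorem}
\begin{proof}
The upper bounds are in Proposition~\ref{prop:easy}. For the lower bounds, note that ticks are deterministic in both arenas. As long as all assertions are true, there is exactly one token $K_c(t)$ for each $c$ between two instructions. In the numeric arena, $t$ is the numeral for the value of $c$. In the nominal arena, the tokens $\pr{Succ}$ form a tree of variables, whose root is the only variable satisfying $Z$. The value of $c$ is the depth of $t$ in this tree.

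In both arenas, Defender can make all the assertions of an instruction true exactly when it is enabled, and doing so updates the values correctly. Hence he wins if there is an infinite run. Otherwise Attacker wins by testing the first false assertion. In the nominal arena this win is clean, because every argument of an emitted token is fresh or has occurred in a true assertion. Apply Theorem~\ref{thm:games}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:ground}, \ref{thm:monadic} and~\ref{thm:general} cover every entry except the one for function symbols without local variables. There the upper bound is in Proposition~\ref{prop:easy}. For the lower bound, represent a configuration of a deterministic two-counter machine by an atom $q(f(s^m(0),s^n(0)))$. Each instruction is one clause without local variables. The initial atom is bisimilar to an atom whose only clause is a self-loop exactly when the machine runs forever.
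\end{proof}

The classification sets two limits on the use of saturated semantics. The first shows that Corollary~\ref{cor:finite} cannot be extended to higher arity.

\begin{corollary}
Some function-free program with predicates of arity at most two has bisimilar goals with no finite proof.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:small}, checking a finite proof requires only finitely many derivations in $\cl(B)$. So the existence of a finite proof is recursively enumerable, whereas bisimilarity is $\Pi^0_1$-hard.
\end{proof}

The second concerns the countable branching of the semantics in~\cite{BZ}. One might hope to avoid it by a symbolic semantics, based for instance on most general unifiers. Call a labelled transition system \emph{effectively finitely branching} if, given a state and a label, one can compute the finite set of successors.

\begin{corollary}\label{cor:nofinite}
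There is no computable translation of programs and goals into states of an effectively finitely branching system under which saturated bisimilarity becomes bisimilarity. This holds even for monadic programs over $0$ and $s$.
\end{corollary}
\begin{proof}
Bisimilarity in such a system is in $\Pi^0_1$, as in Proposition~\ref{prop:easy}.
\end{proof}

\section{Conclusions}

The first part of this paper turned the two compositionality properties of~\cite{BZ} into a decision procedure. Closure under conjunction simplifies a pair of goals by means of a smaller one, and closure under substitution makes this work up to renaming. For function-free monadic programs, finitely many equations therefore generate all of saturated bisimilarity.

The second part showed that the procedure is optimal at the scale of fast-growing complexity, and that a binary predicate or a unary function symbol rules out any procedure. The reason is the common clock. It lets signals expire, so the traces of one move can be inspected and then forgotten before the next. This is enough for independent atoms to simulate a machine with shared memory.

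For type programs such as $\pr{NatList}$ we have proved membership in $\HAck$, and we leave their exact complexity open. It would also be interesting to classify the weak variant of the equivalence, in which steps labelled by identity substitutions are hidden.

\appendix
\section{Proofs}\label{app}

We prove Proposition~\ref{prop:bag} together with its counterpart for reset machines, following the plan of~\cite{Schn}. A first phase produces a large budget, and a second phase simulates a given machine within that budget.

Let $\alpha=\omega$ for reset machines and $\alpha=\omega^\omega$ for bag machines. A Minsky machine simulates a Turing machine with elementary overhead. So, by the robustness of the two classes, it suffices to treat the following problem. We are given $n$ in unary and a deterministic Minsky machine $\mathcal M$. Started on zero counters, $\mathcal M$ is promised to accept or reject within $T$ steps, where $2T\le F_\alpha(n)$. We must decide whether it accepts.

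\subsection*{Macros}
We write $\{\cdots\}^*$ for a loop that may be left after any number of rounds. With an auxiliary counter $t$, define
\begin{align*}
\op{move}(a,b)&=\{\op{dec}\,a;\ \op{inc}\,b\}^*;\ \op{reset}\,a,\\
\op{copy}(a,b)&=\op{reset}\,t;\ \{\op{dec}\,a;\ \op{inc}\,b;\ \op{inc}\,t\}^*;\ \op{move}(t,a).
\end{align*}
All executions of these macros are finite. No execution of $\op{copy}(a,b)$ increases $a$, and one of them adds $a$ to $b$ while preserving $a$.

Recall the Hardy functions $H^0(x)=x$, $H^{\xi+1}(x)=H^\xi(x+1)$ and $H^\lambda(x)=H^{\lambda(x)}(x)$. The fundamental sequences are
\[(\xi+\omega^{\eta+1})(x)=\xi+\omega^\eta\cdot(x+1),\qquad(\xi+\omega^\lambda)(x)=\xi+\omega^{\lambda(x)}.\]
We have $F_\eta=H^{\omega^\eta}$. Hence $F_\omega(n)=H^{\omega^{n+1}}(n)$ and $F_{\omega^\omega}(n)=H^{\omega^{\omega^{n+1}}}(n)$.

\subsection*{First phase}
We give a machine all of whose executions are finite, and one of whose executions ends with $F_\alpha(n)$ in a counter $x$. It starts by setting $x$ to $n$.

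For reset machines, counters $k_0,\dots,k_{n+1}$ represent the ordinal $\xi=\omega^{n+1}k_{n+1}+\dots+k_0$. Set $k_{n+1}$ to $1$. Then repeatedly execute either $\op{dec}\,k_0;\ \op{inc}\,x$ or, for some $i\ge1$,
\[\op{dec}\,k_i;\ \op{inc}\,k_{i-1};\ \op{copy}(x,k_{i-1}).\]
Each round decreases $\xi$. If we always pick the least $i$ with $k_i>0$ and copy exactly, each round preserves $H^\xi(x)$. This execution reaches $\xi=0$ with $x=F_\omega(n)$.

For bag machines, let $d=n+2$. A vector $u$ represents the exponent $\eta(u)=\omega^{n+1}u_{n+1}+\dots+u_0$. The bag represents the sum $\xi$ of the ordinals $\omega^{\eta(u)}$, taken in decreasing order. Start by setting $w_{n+1}$ to $1$ and storing. Let $\op{put}$ reset all the $w_j$, execute $\op{copy}(v_j,w_j)$ for all $j$, and then $\op{store}$. Each round resets all the $v_j$, executes $\op{load}$, and continues with one of the following:
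\begin{enumerate}
\item $\op{inc}\,x$;
\item $\op{dec}\,v_0;\ \op{reset}\,r;\ \op{inc}\,r;\ \op{copy}(x,r);\ \{\op{dec}\,r;\ \op{put}\}^*$;
\item $\op{dec}\,v_i;\ \op{inc}\,v_{i-1};\ \op{copy}(x,v_{i-1});\ \op{put}$, for some $i\ge1$.
\end{enumerate}
Each round is finite, and it replaces one vector by finitely many vectors with smaller exponents. So $\xi$ decreases, and there are finitely many rounds.

Now let all copies and stores be exact, let the loop in (2) run $x+1$ times, and always load a vector $u$ of least exponent. Use (1) if $u=0$, use (2) if $u_0>0$, and otherwise use (3) with the least $i$ such that $u_i>0$. Each round then applies one defining equation of $H^\xi(x)$. This execution empties the bag with $x=F_{\omega^\omega}(n)$.

\subsection*{Second phase}
The machine may leave the first phase after any round. It then simulates $\mathcal M$, using the counters of $\mathcal M$ and a further counter $\mathit{time}$.
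\begin{itemize}
\item Each simulated step begins with $\op{dec}\,x;\ \op{inc}\,\mathit{time}$.
\item An increment of $c$ becomes $\op{dec}\,x;\ \op{inc}\,c$. A decrement becomes $\op{dec}\,c;\ \op{inc}\,x$. A successful zero test becomes $\op{reset}\,c$.
\item On rejection the machine stops. On acceptance it executes $\op{move}(c,x)$ for $\mathit{time}$ and for each counter of $\mathcal M$, and starts the simulation again.
\end{itemize}

If $\mathcal M$ accepts, we enter this phase with $x=F_\alpha(n)\ge2T$ and repeat the exact simulation forever.

Conversely, an infinite run must enter the second phase. There, consider the sum of $x$, $\mathit{time}$ and the counters of $\mathcal M$, taken between simulated steps. It never increases, and it decreases whenever a nonzero counter is reset. Each pass of the simulation is finite, because $\mathit{time}$ grows during the pass and is bounded by this sum. So there are infinitely many passes, all ending in acceptance, and all but finitely many of them reset no nonzero counter. Such a pass starts from zero counters and is the true computation of $\mathcal M$. Hence $\mathcal M$ accepts. \qed

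\end{document}
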